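\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MCB}{\mathrm{MCB}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{On Distance Logics of Connected Metrizable Spaces}
\author{Claude}
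\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every metric that induces the topology of a space $X$ interprets the language with the closure modality, the universal modality, and a family of distance modalities. The \emph{distance logic} of $X$ consists of the formulas valid under all these metrics. We show that for connected spaces with more than one point this logic depends only on whether the space is compact. Each non-compact space has the logic of all connected metric spaces, which we axiomatize for every set of radii, and each compact space has the logic of all continua. The two logics coincide exactly when no radius is a sum of two or more radii. When modalities for closed balls are added, connected Polish spaces with more than one point have exactly three logics: those of $[0,1]$, $\mR$, and $\ell^2$. We axiomatize the last two.
\end{abstract}

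\section{Introduction}

Let $X$ be a metrizable space, and call a metric on $X$ \emph{compatible} if it induces the topology of $X$. A compatible metric $d$ and a number $r>0$ give two operations on subsets of $X$:
\[
\Di_rP=\{x\mid d(x,y)<r\text{ for some }y\in P\},\qquad
\Di_{\le r}P=\{x\mid d(x,y)\le r\text{ for some }y\in P\}.
\]
Fix a non-empty set $A$ of positive reals. The \emph{basic language} has the closure modality $\Di$, the universal modality $\exists$, and $\Di_r$ for $r\in A$. The \emph{extended language} also has $\Di_{\le r}$ for $r\in A$. We write $\Log X$ and $\Log^+X$ for the sets of basic and of extended formulas that are valid in $X$ under every compatible metric.

Distance modalities were studied in \cite{KSSWZ}, and the extended language is that of Wolter and Zakharyaschev \cite{WZ}, who axiomatized the class of all metric spaces. The corresponding problem for connected spaces goes back to \cite{WZ,KWZ}. Harding and Shapirovsky \cite{HS} solved it for the basic language with $A=\{1\}$. They proved that the class of connected metric spaces and the class of \emph{continua} (compact connected metric spaces) have the same finitely axiomatized logic $\mathrm{S4UC}_{<1}$, and they left the case of several radii open.

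The result of \cite{HS} concerns classes of spaces, and its proof builds a space for each consistent formula. Without distance modalities, more is known. Extending the theorem of McKinsey and Tarski \cite{MT}, Shehtman \cite{Sh} proved that \emph{each} connected separable metric space with more than one point has the logic $\mathrm{S4UC}$; see also \cite{GH}. We prove theorems of this kind for distance logics with arbitrary $A$. The systems $\MC(A)$, $\MC^+(A)$, and $\MCB^+(A)$ in the statements are given by explicit axioms in Definition~\ref{def:axioms}.

\begin{theorem}\label{thm:basic}
Let $X$ be a connected metrizable space with more than one point.
\begin{enumerate}[(1)]
\item If $X$ is not compact, then $\Log X=\MC(A)$. This is the logic of all connected metric spaces.
\item If $X$ is compact, then $\Log X$ is the logic of all continua. It equals $\MC(A)$ iff no element of $A$ is a sum of two or more (not necessarily distinct) elements of $A$.
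\end{enumerate}
\end{theorem}

In particular, $\mathrm{S4UC}_{<1}$ is the logic of every such $X$, and the coincidence of logics found in \cite{HS} persists precisely for the sets $A$ described in (2). Closed balls detect one more topological property.

\begin{theorem}\label{thm:ext}
Let $X$ be a connected Polish space with more than one point.
\begin{enumerate}[(1)]
\item If $X$ is not $\sigma$-compact, then $\Log^+X=\MC^+(A)$. This is the extended logic of all connected metric spaces.
\item If $X$ is $\sigma$-compact but not compact, then $\Log^+X=\MCB^+(A)$.
\item If $X$ is compact, then $\Log^+X$ is the extended logic of all continua.
\end{enumerate}
These three logics form a strictly increasing chain.
\end{theorem}

Case (2) covers all $\mR^n$ and all non-compact connected manifolds; its additional axioms express the Baire category theorem. The restriction to Polish spaces is needed. There is a connected subset of the plane with a fourth logic, and a connected completely metrizable space whose logic is not determined by ZFC. We also show that, for non-compact spaces and countable $A$ with $\inf A>0$, the logics above are attained by a single compatible metric.

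Section~\ref{sec:logics} introduces the logics and separates them. Section~\ref{sec:types} extracts finite data from a consistent formula, and Section~\ref{sec:transfer} moves models between spaces. Continua are treated in Section~\ref{sec:compact}, non-compact spaces in Section~\ref{sec:noncompact}, and single metrics in Section~\ref{sec:single}. The two non-Polish examples are in Section~\ref{sec:remarks}.

\section{Logics and models}\label{sec:logics}

\subsection{Language}

There are countably many variables. We call $\Di_r$ an \emph{open} and $\Di_{\le r}$ a \emph{closed distance modality}. The letter $m$ always denotes a distance modality, and $|m|$ is its radius. The duals of $\Di$, $\Di_r$, $\exists$ are $\Box$, $\Box_r$, $\forall$.

A \emph{word} $u$ is a finite, possibly empty, string of distance modalities and symbols $\Di$. Its \emph{weight} $|u|$ is the sum of its radii. A word is \emph{exact} if all its letters are closed distance modalities. It is \emph{strict} if it has the form $u'\Di_ru''$ with $u'$ exact. A pair of words $(u,v)$ \emph{entails} $m$ in each of the following cases:
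\begin{itemize}
\item $|u|+|v|<|m|$;
\item $|u|+|v|=|m|$, and $u$ or $v$ is strict;
\item $|u|+|v|=|m|$, both $u$ and $v$ are exact, and $m$ is closed.
\end{itemize}
An \emph{$F_\sigma$-formula} is built from arbitrary formulas of the forms $\Di\chi$ and $\Box\chi$ by means of $\wedge$, $\vee$, and distance modalities.

\subsection{Axioms}

\begin{definition}\label{def:axioms}
Let $\MC(A)$ and $\MC^+(A)$ be the least normal logics, in the basic and the extended language respectively, that contain the $\mathrm{S5}$ axioms for $\exists$, the $\mathrm{S4}$ axioms for $\Di$, the formulas $\Di p\to\exists p$ and $mp\to\exists p$, and
\begin{gather}
\exists p\wedge\exists\neg p\to\exists(\Di p\wedge\Di\neg p),\tag{Con}\\
\exists(up\wedge vq)\to\exists(p\wedge mq)\quad\text{whenever $(u,v)$ entails $m$}.\tag{Tri}
\end{gather}
The logic $\MCB^+(A)$ extends $\MC^+(A)$ by the formulas
\begin{equation}
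\exists p\wedge\forall(\sigma_1\vee\dots\vee\sigma_k)\to\bigvee_{i\le k}\exists\bigl(p\wedge\Box(p\to\sigma_i)\bigr),\tag{Baire}
\end{equation}
where $\sigma_1,\dots,\sigma_k$ are $F_\sigma$-formulas.
\end{definition}

\begin{remark}
For finite $A$, the scheme (Tri) is finite up to repetitions of $\Di$. It cannot in general be replaced by the system $\mathrm{Metr}(A,\Di)$ of \cite{HS}. Take $A=\{2,3\}$ and interpret both distance modalities on the real line with radius $2$. This validates $\mathrm{Metr}(A,\Di)$ and (Con), but refutes $\Di\Di_2p\to\Di_3p$, which holds in all metric spaces.
\end{remark}

\subsection{Semantics}

In a metric space, $y$ is an \emph{$m$-successor} of $x$ if $x\in m\{y\}$. In a Kripke model the term has its usual meaning.

\begin{proposition}\label{prop:sound}
$\MC(A)$ and $\MC^+(A)$ are valid in every connected metric space. The scheme \textup{(Baire)} is valid in every $\sigma$-compact Polish space under every compatible metric.
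\end{proposition}

\begin{proof}
Let $x\in uP$. Induction on $u$ shows that $\dist(x,P)\le|u|$, that this inequality is strict if $u$ is strict, and that some point of $P$ is at distance at most $|u|$ from $x$ if $u$ is exact. So (Tri) follows from the triangle inequality. The formula (Con) expresses connectedness \cite{Sh}, and the other axioms of $\MC^+(A)$ are clear.

In a $\sigma$-compact metric space, open sets and closed sets are $\sigma$-compact, and $mK$ is open or closed for compact $K$. Hence $F_\sigma$-formulas define $\sigma$-compact sets. Suppose that finitely many of these sets cover a Polish space, and $P\ne\varnothing$. By the Baire category theorem in $\cl P$, one of them includes $U\cap\cl P$ for an open $U$ that meets $\cl P$. Then $U$ meets $P$, as required.
\end{proof}

\subsection{Jumps}\label{sub:jumps}

We alter metrics by the method of jumps from \cite[Section 5.4]{HS}, in the following notation. Let $(Z,\rho)$ be a metric space with a set of triples $(x,s,y)$, called \emph{jumps}, where $x,y\in Z$ and $s>0$. We assume that the reverse $(y,s,x)$ of a jump is a jump. A \emph{path} $\pi$ from $z$ to $z'$ consists of these two endpoints and a sequence of jumps $(x_i,s_i,y_i)$, $1\le i\le k$, where $k\ge0$. With $y_0=z$ and $x_{k+1}=z'$, put
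\[
j(\pi)=\sum_{i=1}^ks_i,\qquad w(\pi)=\sum_{i=0}^k\rho(y_i,x_{i+1}).
\]
Suppose that each jump has a \emph{cost}, equal to the cost of its reverse, and that the costs have a positive lower bound. Unless stated otherwise, $(x,s,y)$ costs $s$. The cost of $\pi$ is $w(\pi)$ plus the costs of its jumps. The infimum of the costs of paths from $z$ to $z'$ defines the \emph{jump metric}. It agrees with $\rho$ at small distances, so it is a compatible metric.

\subsection{Expressing compactness and $\sigma$-compactness}

A \emph{hedgehog} is a family of copies of a segment $[0,l]$, its \emph{spines}, glued at $0$ and equipped with the path metric. It is connected and complete. If there are countably many spines, it is also $\sigma$-compact.

\begin{proposition}\label{prop:sepcompact}
Let $r,t,r_1,\dots,r_k\in A$, where $t=r_1+\dots+r_k$ and $k\ge2$. Each of the formulas
\begin{gather}
\forall(\Di p\to\Di_{r_k}q)\wedge\Di\Di_{r_1}\dots\Di_{r_{k-1}}p\to\Di_tq,\label{eq:sum}\\
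\Di\Di_{\le r}p\to\Di_{\le r}\Di p\label{eq:closed}
\end{gather}
is valid in all compact metric spaces and fails in a hedgehog with countably many spines. For \eqref{eq:closed}, only $r\in A$ is assumed.
\end{proposition}

\begin{proof}
In a compact space, the distance from a point to a non-empty set $P$ is attained in $\cl P$. This gives the validity of both formulas.

To refute \eqref{eq:sum} at the centre, take spines of length $t$. Let $q$ hold at their tips, and let $p$ hold at the point $t-r_k+r_k/(n+1)$ of the $n$-th spine, $n\ge1$. These points form a closed set. For \eqref{eq:closed}, take spines of length $r+1$ and let $p$ hold at the point $r+1/n$ of the $n$-th spine.
\end{proof}

Fix $r\in A$. Let $\xi$ be the instance of (Baire) for the three formulas $\Box\neg p$, $\Di_{\le r}\Box q_1$, $\Di_{\le r}\Box q_2$. Let $\xi^\circ$ be the result of substituting $\Box p$ for $p$ in $\xi$.

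\begin{proposition}\label{prop:sepbaire}
Let $P$ be a non-empty subset of a metric space $(Z,\rho)$, split into two dense subsets $P_1,P_2$. Suppose that there are points $z_x$, $x\in\cl P$, at distance at least $4r$ from each other and from $\cl P$. Then $\xi$ fails under a compatible metric, with $p$ interpreted as $P$. Consequently, $\xi^\circ\notin\MC^+(A)$.
\end{proposition}

\begin{proof}
Add the jumps $(x,r,z_x)$ and their reverses. Put $E_1=P_1$ and $E_2=\cl P\setminus P_1$. Interpret $q_i$ as the union $Q_i$ of the open $\rho$-balls of radius $r$ around the points $z_x$, $x\in E_i$. A path from $x\in\cl P$ into the ball around $z_y$ costs at least $\min\{2r,r+\rho(x,y)\}$. So in the jump metric $\Di_{\le r}Q_i\cap\cl P=E_i$. Hence the antecedent of $\xi$ holds and its consequent fails.

For the last claim, take a hedgehog with continuum many spines of length $4r$. Let $P$ be an open arc in one spine, and let the $z_x$ be tips of other spines.
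\end{proof}

\section{Finite systems of types}\label{sec:types}

\subsection{Types}

Fix one of the two languages and a formula $\vf$ in it. Adding a conjunct $\Di_r\top$, we may assume that the set $B$ of radii in $\vf$ is non-empty. Put $M=\max B$. In the constructions for $\vf$, all words and distance modalities have radii in $B$. Fix $\gamma$ with $0<\gamma\le\min B$ such that
\begin{equation}\label{eq:gap}
\text{a sum of elements of $B$ that exceeds some $t\in B$ is at least $t+\gamma$.}
\end{equation}
This is possible because there are only finitely many sums below any bound.

Let $\Gamma$ be the set of subformulas of $\vf$, and let $\Theta$ consist of those of the form $m\psi$. Enlarging the filtration set of \cite{HS}, put
\[
\Delta=\{u\chi,\ u\neg\chi\mid\chi\in\Gamma,\ |u|\le M\}.
\]
We identify formulas that differ only by repetitions of $\Di$. Then $\Delta$ is finite, and it is closed under subformulas and under prefixing $\Di$.

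Let $\fM$ be a model that satisfies $\vf$ at some point and in which all theorems of $\MC(A)$, respectively $\MC^+(A)$, are true. It may be a model on a connected metric space, or a Kripke model with $\exists$ interpreted by the universal relation. If $\vf$ is consistent with one of our logics, a point-generated submodel of the canonical model of that logic will do.

The \emph{type} $\tau(y)$ of a point $y$ of $\fM$ is the set of formulas from $\Delta$ that are true at $y$. Let $W$ be the finite set of these types, and let $\hat a$ be the Boolean combination of formulas from $\Delta$ that defines the type $a$. For $a,b\in W$, put
\begin{align*}
a\preceq b&\quad\text{iff}\quad\text{every formula $\Di\chi$ in $b$ belongs to $a$};\\
a\,S_m\,b&\quad\text{iff}\quad(\chi\in b\Rightarrow m\chi\in a)\text{ and }(\chi\in a\Rightarrow m\chi\in b)\text{ whenever }m\chi\in\Delta.
\end{align*}
So $\preceq$ is a preorder and $S_m$ is symmetric. By a \emph{cluster} we mean a cluster of $\preceq$.

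\begin{lemma}\label{lem:types}
If $y'$ is an $m$-successor of $y$ in $\fM$, then $\tau(y)\,S_m\,\tau(y')$. Moreover:
\begin{enumerate}[(W1)]
\item If $\Di\chi\in a$, then $\chi\in b$ for some $b\succeq a$. If $m\chi\in a$, then $\chi\in b$ for some $b$ with $a\,S_m\,b$.
\item $(W,\preceq)$ is connected as an undirected graph.
\item If $\theta=m\psi\in\Theta$ and $(u,v)$ entails $m$, then no type contains both $u\psi$ and $v\neg\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\tau(y)$ and $b=\tau(y')$. Then $m\hat b\wedge\hat a$ is satisfied in $\fM$, and by (Tri) so is $\hat b\wedge m\hat a$. This gives $a\,S_m\,b$, and with it the second half of (W1). If $\Di\chi$ holds at $y$, then so does $\Di\hat b$ for some type $b\ni\chi$, and this implies $\tau(y)\preceq b$. So (W1) holds.

If $V$ is a non-empty proper subset of $W$, apply (Con) to $\bigvee_{b\in V}\hat b$. We obtain a type that is below a member of $V$ and below a member of $W\setminus V$. This proves (W2). Finally, (Tri) gives $\exists(v\neg\theta\wedge u\psi)\to\exists(\neg\theta\wedge\theta)$, which proves (W3).
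\end{proof}

\begin{lemma}\label{lem:chain}
Let $\theta=m\psi\in\Theta$ and $a_0\,S_{m_1}\,a_1\cdots S_{m_k}\,a_k$, where $k\ge0$. Put $l=|m_1|+\dots+|m_k|$.
\begin{enumerate}[(1)]
\item If $\Di\neg\theta\in a_0$ and $\Di\psi\in a_k$, then $l\ge|m|$. If in addition some $m_i$ is open, then $l>|m|$.
\item If $m$ is closed, $\neg\theta\in a_0$, and $\psi\in a_k$, then $l>|m|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $l\le|m|$. In (1), the type $a_i$ contains both $m_{i+1}\dots m_k\Di\psi$ and $m_i\dots m_1\Di\neg\theta$. This contradicts (W3) if $l<|m|$ or if $m_{i+1}$ is open. In (2), the type $a_0$ contains $\neg\theta$ and $m_1\dots m_k\psi$. The word $m_1\dots m_k$ is exact or strict, which again contradicts (W3).
\end{proof}

\subsection{Labelings}

For a map $\lambda:Z\to W$ and $\chi\in\Delta$, put $[\chi]=\{z\mid\chi\in\lambda(z)\}$. We call $\lambda(z)$ the type of $z$.

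\begin{definition}
A \emph{labeling} of a metrizable space $Z$ is a surjection $\lambda:Z\to W$ such that $[\Di\chi]=\cl[\chi]$ for all $\chi\in\Delta$. A labeling is
\begin{enumerate}[(i)]
\item \emph{linked}, if $\lambda^{-1}[V]$ is clopen only for $V=\varnothing$ and $V=W$;
\item \emph{$\sigma$-witnessed}, if there are $\sigma$-compact relations $R_m\subseteq Z^2$ such that $z\,R_m\,z'$ implies $\lambda(z)\,S_m\,\lambda(z')$, and for each $m\psi\in\Theta$ every point of $[m\psi]$ has an $R_m$-successor in $[\psi]$.
\end{enumerate}
A \emph{realization} of $\lambda$ is a compatible metric under which $[m\psi]=m[\psi]$ for all $m\psi\in\Theta$.
\end{definition}

\begin{lemma}\label{lem:truth}
If $d$ is a realization of a labeling of $Z$, then $\vf$ is satisfiable in $(Z,d)$.
\end{lemma}

\begin{proof}
Interpret each variable $p$ of $\vf$ as $[p]$. By induction, $[\chi]$ is the truth set of $\chi\in\Gamma$. Surjectivity gives the step for $\exists$, and it gives $[\vf]\ne\varnothing$.
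\end{proof}

\subsection{Blocks}

A \emph{block} is a pair $(g,D)$, where $D$ is a subset of a cluster and $g\in D$. It describes a compact set in which all types from $D$ are dense and all but countably many points have the type $g$.

\begin{definition}
A \emph{block system} is a set $\fB$ of blocks that contains every $(a,\{a\})$ and has, in each cluster $c$, a distinguished block $(g_c,D_c)$ such that
\begin{equation}\label{eq:full}
\text{if $\Di\chi\in g_c$, then $\chi$ belongs to a type in $D_c$ or to a type strictly above $c$.}
\end{equation}
The system is \emph{saturated} if for all $(g,D)\in\fB$ and $m\psi\in\Theta\cap g$ there are $(g',D')\in\fB$ and $\eta:D\to D'$ such that $\eta(g)=g'$, $\psi\in g'$, and $a\,S_m\,\eta(a)$ for all $a\in D$.
\end{definition}

The next lemma is the only place in the completeness proofs where (Baire) is used.

\begin{lemma}\label{lem:blocks}
A block system exists. If all theorems of $\MCB^+(A)$ are true in $\fM$, then a saturated block system exists.
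\end{lemma}

\begin{proof}
By (W1), the set of all blocks is a block system, with $D_c=c$.

Now assume that $\fM$ is a model of $\MCB^+(A)$. The points with types in a cluster $c$ are defined by a conjunction $\hat c$ of formulas $\Di\chi$ and $\Box\neg\chi$. So $\hat c$ and $\neg\hat c$ are, up to equivalence, $F_\sigma$-formulas.

Say that a formula \emph{omits} $a$ if it is false at all points of type $a$. For $g\in D\subseteq W$, call $(g,D)$ \emph{small} if one can choose for each $a\in D$ an $F_\sigma$-formula omitting $a$, so that every point of type $g$ satisfies one of the chosen formulas. Let $\fB$ consist of the pairs that are not small. Clearly $(a,\{a\})\in\fB$. Every pair $(g,D)\in\fB$ is a block, since for the cluster $c$ of $g$ the formula $\hat c$ omits all types outside $c$.

Fix such a choice of formulas for each small pair. Let $\sigma_a$ be the disjunction of $\Di\bot$ and all the formulas chosen for $a$; it omits $a$. For a point $y$, put
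\[
D(y)=\{a\in W\mid\sigma_a\text{ is false at }y\}.
\]
Then $\tau(y)\in D(y)$. If $(\tau(y),D(y))$ were small, $y$ would satisfy $\sigma_a$ for some $a\in D(y)$. So $(\tau(y),D(y))\in\fB$.

Let $c$ be a cluster. Let $\Xi$ be the set of $\chi\in\Delta$ such that $\Di\chi$ belongs to the types in $c$, but $\chi$ belongs to no type strictly above $c$. For $\chi\in\Xi$, the proof of (W1) shows that $\hat c\to\Di(\hat c\wedge\chi)$ is true in $\fM$. The formula $\sigma_\chi=\bigwedge_{a\ni\chi}\sigma_a$ is false wherever $\chi$ is true. Hence $\hat c\wedge\Box(\hat c\to\sigma_\chi)$ is nowhere true, and neither is $\hat c\wedge\Box(\hat c\to\neg\hat c)$. By (Baire), some point $y$ refutes $\neg\hat c$ and all $\sigma_\chi$, $\chi\in\Xi$. The block $(\tau(y),D(y))$ lies in $c$ and satisfies \eqref{eq:full}.

Finally, let $(g,D)\in\fB$ and $m\psi\in\Theta\cap g$. By Lemma~\ref{lem:types}, the $F_\sigma$-formula $m\bigwedge\{\sigma_b\mid a\,S_m\,b\}$ omits $a$. Since $(g,D)$ is not small, some point $y$ of type $g$ refutes these formulas for all $a\in D$. Take an $m$-successor $y'$ of $y$ that satisfies $\psi$. For each $a\in D$ there is $\eta(a)\in D(y')$ with $a\,S_m\,\eta(a)$, and we may take $\eta(g)=\tau(y')$. So $(\tau(y'),D(y'))$ is the required block.
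\end{proof}

The following space is a variant of the sequence spaces used to prove the completeness of $\mathrm{S4}$ for the Cantor set; see \cite{ABB}.

\begin{lemma}\label{lem:cantor}
Some compact metrizable space has a linked labeling with Borel fibres. If a saturated block system exists, this labeling can be chosen $\sigma$-witnessed.
\end{lemma}

\begin{proof}
Take a block system $\fB$, saturated if possible. Define a partial order on $\fB$ by putting $\beta\le\beta'$ if $\beta=\beta'$, or $\beta'$ is the distinguished block in the cluster of $\beta$, or $\beta'$ lies in a strictly higher cluster. Let $Y$ be the space of sequences $(\beta_n,a_n)_{n\in\mN}$ such that $\beta_0\le\beta_1\le\cdots$ and $a_n$ belongs to the second component of $\beta_n$. It is closed in a countable power of a finite set.

In each $y\in Y$ the blocks stabilize at some $\beta=(g,D)$. Put $\mu(y)=a$ if $a_n=a$ for all large $n$. If there is no such $a$, put $\mu(y)=g$. The map $\mu$ is onto $W$ and has Borel fibres.

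The types that occur in every neighbourhood of $y$ are exactly the types in the blocks $\beta'\ge\beta$. All of them are $\succeq\mu(y)$. They include $D_c$, where $c$ is the cluster of $\mu(y)$, and they include all types strictly above $c$. By \eqref{eq:full}, $\mu$ is a labeling. If $\mu^{-1}[V]$ is clopen, the same description shows that $V$ separates no $a\in c$ from $g_c$ or from a type strictly above $c$. So $\mu$ is linked by (W2).

Suppose that $\fB$ is saturated. For $\beta=(g,D)\in\fB$ and $m\psi\in\Theta\cap g$, take $\beta'=(g',D')$ and $\eta$ as in the definition. For each $k$, consider the compact set of those $y$ with $\beta_n=\beta$ for all $n\ge k$. On this set define a continuous map $y\mapsto y'=(\beta',b_{k+n})_{n\in\mN}$ by
\[
b_n=\begin{cases}\eta(a_n)&\text{if }a_n=a_{n+1},\\ g'&\text{otherwise.}\end{cases}
\]
If $(a_n)$ is eventually $a$, then $\mu(y')=\eta(a)$. If $(a_n)$ is not eventually constant, then $b_n=g'$ infinitely often, and $\mu(y')=g'$. In both cases $\mu(y')=\eta(\mu(y))$. Put the graphs of all these maps into $R_m$.

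This provides the required successors for all sequences that are not eventually constant. Only countably many points remain. For each of them, add to $R_m$ finitely many pairs given by (W1).
\end{proof}

\section{Changing the underlying space}\label{sec:transfer}

\subsection{Labelings of the interval}

A continuum need not be a continuous image of $[0,1]$. We run a Hahn--Mazurkiewicz type construction anyway, and allow the curve to break between points of the same type.

\begin{lemma}\label{lem:curve}
Let $\mu$ be a linked labeling of a compact metric space $Y$. There are a labeling $\lambda$ of $[0,1]$ and a compact relation $G\subseteq[0,1]\times Y$, projecting onto both factors, such that $x\,G\,y$ implies $\lambda(x)=\mu(y)$.
\end{lemma}

\begin{proof}
A \emph{cell} is an open set $U\subseteq Y$ with a point, its \emph{centre}, such that each type occurring in $U$ occurs in every neighbourhood of the centre. Since $W$ is finite, all sufficiently small open neighbourhoods of a point are cells centred at it.

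A \emph{stage} is a subdivision of $[0,1]$ into finitely many closed intervals $J$, each supplied with a cell $U_J$, a compact set $K_J\subseteq U_J$, and points $l_J,r_J\in K_J$, such that
\begin{enumerate}[(i)]
\item $\mu[K_J]=\mu[U_J]$;
\item $\mu(r_J)=\mu(l_{J'})$ if $J'$ is the right neighbour of $J$.
\end{enumerate}
Suppose we have a finite sequence of cells in which neighbours share a type, and a compact subset of each cell. Adding finitely many points to the compact sets, we can arrange (i) and (ii).

For stage $0$, cover $Y$ by finitely many cells, and join two of them if they share a type. The unions of the components of this graph are disjoint open sets of the form $\mu^{-1}[V]$. Since $\mu$ is linked, the graph is connected. So we can list all the cells, with repetitions, so that neighbours share a type. Choose compact subsets of them that cover $Y$.

For stage $n\ge1$, refine each interval $J$ of stage $n-1$ as follows. Choose cells $V_0,\dots,V_k$, with $k\ge2$ and repetitions allowed, of diameter less than $1/n$ and with closures in $U_J$. We require that $V_0$ contains the centre of $U_J$, that $V_1,\dots,V_k$ cover $K_J$, and that $l_J\in V_1$ and $r_J\in V_k$. Every type in $U_J$ occurs in $V_0$, so neighbours in the sequence
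\[
V_1,V_0,V_2,V_0,\dots,V_0,V_k
\]
share a type. Cut $J$ into $2k-1$ equal parts and assign these cells to them. Choose the new compact sets so that they cover $K_J$. Keep $l_J$ as the left point of the first part and $r_J$ as the right point of the last part.

A \emph{branch} is a sequence $J_0\supseteq J_1\supseteq\cdots$ with $J_n$ from stage $n$. It determines a pair $(x,y)$ by $\{x\}=\bigcap J_n$ and $\{y\}=\bigcap U_{J_n}$. Let $G$ be the set of these pairs. The branches form a compact space and the pair depends continuously on the branch, so $G$ is compact. Every $x\in J$ and every $y\in K_J$ arise from branches through $J$. In particular, both projections are onto.

A common endpoint of neighbours $J,J'$ lies on exactly two branches, and they determine the points $r_J$ and $l_{J'}$. Any other point of $[0,1]$ lies on exactly one branch. By (ii), the rule $\lambda(x)=\mu(y)$ for $x\,G\,y$ defines a surjection $\lambda$. By (i), $\lambda[J]=\mu[U_J]$ for every $J$.

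The subset $[\Di\chi]$ of $[0,1]$ includes $[\chi]$, and it is closed, being the $G$-preimage of a closed set. Conversely, let $x\in[\Di\chi]$, and let a branch $(J_n)$ determine $(x,y)$. Every $U_{J_n}$ is a neighbourhood of $y$, so a type containing $\chi$ occurs in it. This type occurs in $J_n$ too. Hence $x\in\cl[\chi]$.
\end{proof}

\begin{corollary}\label{cor:interval}
\begin{enumerate}[(1)]
\item The ray $[0,\infty)$ has a labeling with analytic fibres such that every type occurs in every $[n,n+1]$, and the restriction to every $[0,n+1]$, $n\in\mN$, is a labeling.
\item If a saturated block system exists, then $[0,1]$ has a $\sigma$-witnessed labeling.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:curve} to the space from Lemma~\ref{lem:cantor}. The fibres of $\lambda$ are projections of Borel subsets of $G$, so they are analytic. For (1), compose $\lambda$ with $x\mapsto\dist(x,2\mathbb Z)$, which is continuous and open as a map onto $[0,1]$ from the ray and from each $[0,n+1]$. For (2), use the $\sigma$-compact relations $\{(x,x')\mid x\,G\,y,\ y\,R_m\,y',\ x'\,G\,y'\text{ for some }y,y'\}$.
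\end{proof}

\subsection{Maps that respect closure}

A map $h:X\to T$ \emph{respects} a set $P\subseteq T$ if $h^{-1}[\cl P]=\cl h^{-1}[P]$.

\begin{lemma}\label{lem:perturb}
Let $X$ be a metric space without isolated points, $F\subseteq X$ a closed nowhere dense set, $T$ a closed convex subset of a Banach space, and $h_0:X\to T$ continuous. Given $\eps>0$ and countably many subsets of $T$, there is a continuous $h:X\to T$ that respects all of them, agrees with $h_0$ on $F$, and is uniformly within $\eps$ of $h_0$.
\end{lemma}

\begin{proof}
We may assume that the sets are non-empty. List them as $P_1,P_2,\dots$, each infinitely often. Put $\eps_n=4^{-n}\eps$ and $F_0=F$. Given a continuous $h_{n-1}$ and a closed nowhere dense $F_{n-1}$, let
\[
U_n=\{x\mid\dist(h_{n-1}(x),P_n)<\eps_n\},
\]
and let $N_n$ be a maximal $1/n$-separated subset of $U_n\setminus F_{n-1}$. For $x\in N_n$, choose $p_x\in P_n$ and an open ball around $x$, of radius less than $1/(3n)$ and included in $U_n\setminus F_{n-1}$, on which $\|h_{n-1}-p_x\|<\eps_n$. Let $\alpha_x:X\to[0,1]$ be continuous, equal to $1$ at $x$, and zero outside this ball. Put
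\[
h_n=h_{n-1}+\sum_{x\in N_n}\alpha_x\cdot(p_x-h_{n-1}),\qquad F_n=F_{n-1}\cup N_n.
\]
The balls form a discrete family, so $h_n$ is a continuous map into $T$. The set $F_n$ is closed and nowhere dense. The maps $h_n$ converge uniformly to a map $h$, which agrees with $h_n$ on $F_n$ and is within $\eps_n/3$ of $h_n$.

If $z\notin U_n$, then $h_n(z)=h_{n-1}(z)$, and so $h(z)\notin\cl P_n$. Therefore any $z\in h^{-1}[\cl P_n]$ lies in $U_n$. Since $U_n\setminus F_{n-1}$ is dense in $U_n$, we get $\dist(z,N_n)\le1/n$. Also $N_n\subseteq h^{-1}[P_n]$. Each set $P$ is listed infinitely often, so $h^{-1}[\cl P]\subseteq\cl h^{-1}[P]$. The reverse inclusion follows from continuity.
\end{proof}

We will use Dugundji's theorem \cite{Du}: a continuous map from a closed subset of a metrizable space into a convex subset of a normed space extends continuously to the whole space, with values in the same convex set.

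\begin{proposition}\label{prop:pull}
Let $X$ be a connected metrizable space with more than one point. Assume one of the following:
\begin{enumerate}[(a)]
\item $T=[0,1]$;
\item $T=[0,\infty)$, and $X$ is not compact;
\item $T=\ell^2\times[0,\infty)$, and a closed nowhere dense subset of $X$ maps continuously onto $\mN^{\mN}$.
\end{enumerate}
Let $d$ be a compatible metric on $T$. Let $\Phi$ be a countable set of formulas, each satisfiable in $(T,d)$, whose radii have a positive lower bound. Then $X$ has a compatible metric under which each formula of $\Phi$ is satisfiable. In particular, $\Log^+X\subseteq\Log^+T$ and $\Log X\subseteq\Log T$.
\end{proposition}

\begin{proof}
First define $h_0$ on a closed nowhere dense set $F$. In (a), send two points to $0$ and $1$. In (b), map a countably infinite closed discrete set onto $\mN$. In (c), map the given set onto $T$, using that every non-empty Polish space is a continuous image of $\mN^{\mN}$. Extend $h_0$ to $X$.

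For each formula of $\Phi$, fix a valuation on $T$ that satisfies it. Lemma~\ref{lem:perturb} gives a map $h$ that agrees with $h_0$ on $F$ and respects the truth sets of all the subformulas. This map is onto; in (a) and (b) this follows from the connectedness of $X$. Take a compatible metric $\rho$ on $X$ whose values are less than all radii in $\Phi$, and put
\[
d'(x,x')=\max\{\rho(x,x'),\,d(h(x),h(x'))\}.
\]
This metric is compatible. For $m$ occurring in $\Phi$, a point $x'$ is an $m$-successor of $x$ iff $h(x')$ is an $m$-successor of $h(x)$. Pull the valuations back along $h$. By induction, the truth set of each subformula in $(X,d')$ is the preimage of its truth set in $(T,d)$.
\end{proof}

\section{The logic of continua}\label{sec:compact}

\begin{theorem}\label{thm:arc}
Every extended formula that is satisfiable in a continuum is satisfiable in $[0,1]$ under a compatible metric.
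\end{theorem}

\begin{proof}
Let $\fM$ be a model for $\vf$ on a continuum $(Y,d_Y)$. Its type map $\tau$ is a linked labeling. Take $\lambda$ and $G$ from Lemma~\ref{lem:curve}. By Lemma~\ref{lem:truth}, it suffices to find a realization of $\lambda$.

For $s\in B$, declare $(x,s,x')$ a jump if $x\,G\,y$, $x'\,G\,y'$, and $d_Y(y,y')\le s$ for some $y,y'$. For each $s$, the jumps form a compact symmetric relation on $[0,1]$, and the types of their ends are $S_{\Di_{\le s}}$-related. Call a jump \emph{open} if these types are also $S_{\Di_s}$-related. Since $G$ projects onto both factors, for $m\psi\in\Theta$ we have:
\begin{equation}\label{eq:witness}
\text{each $x\in[m\psi]$ has a jump $(x,|m|,x')$ with $x'\in[\psi]$, which is open if $m$ is.}
\end{equation}

Compute $w(\pi)$ in the usual metric of $[0,1]$. For $\theta=m\psi\in\Theta$ and $t=|m|$, a \emph{$\theta$-path} is a path from a point of $[\Di\neg\theta]$ to a point of $[\Di\psi]$. The $\theta$-paths with $j(\pi)\le t$ form finitely many compact spaces, one for each sequence of radii, and $w$ is continuous on them. By Lemma~\ref{lem:chain}, $w$ does not vanish on any of the following compact sets, so it has a positive lower bound on each:
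\begin{enumerate}[(a)]
\item the $\theta$-paths with $j(\pi)<t$;
\item the $\theta$-paths with $j(\pi)=t$ that contain a given open jump;
\item for closed $m$, the paths with $j(\pi)=t$ from a given $x\in[\neg\theta]$ to a given $x'\in[\psi]$.
\end{enumerate}
Choose $L\ge1$ such that $Lw(\pi)\ge2M$ for all $\theta$ and all paths in (a). Choose an integer $N\ge4M/\gamma$. For a jump $e$, let $\omega(e)$ be the infimum of $w(\pi)$ over all $\theta=m\psi\in\Theta$ and all $\theta$-paths with $j(\pi)=|m|$ that contain $e$ or its reverse; here $\inf\varnothing=\infty$. Give $e=(x,s,x')$ the cost
\[
s-\frac{\min\{\gamma,\omega(e)\}}{2N}.
\]
This is at least $\gamma/2$. Let $d$ be the jump metric obtained from the metric $L|x-x'|$ with these costs.

By (b), an open jump $(x,s,x')$ costs less than $s$. So \eqref{eq:witness} gives $[m\psi]\subseteq m[\psi]$. For the converse, let $\theta=m\psi$, $t=|m|$, and let $\pi$ be a path from $x\in[\neg\theta]$ to $x'\in[\psi]$.
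\begin{itemize}
\item If $\pi$ has more than $N$ jumps, or $j(\pi)<t$, then it costs at least $2M$.
\item If $\pi$ has at most $N$ jumps and $j(\pi)>t$, then by \eqref{eq:gap} it costs at least $t+\gamma/2$.
\item If $\pi$ has at most $N$ jumps and $j(\pi)=t$, then $\omega(e)\le w(\pi)$ for each of its jumps. So it costs at least $t+w(\pi)/2$.
\end{itemize}
Hence $d(x,x')\ge t$. If $m$ is closed, then $d(x,x')>t$ by (c). In either case $x\notin m[\psi]$.
\end{proof}

\section{The logics of non-compact spaces}\label{sec:noncompact}

Without compactness, the lower bounds on distances will come from continuous real functions. For each $m\psi\in\Theta$ we construct a function that stands in for the distance to $[\psi]$.

\subsection{Potentials}

For $\theta=m\psi\in\Theta$, $t=|m|$, and $a\in W$, put
\[
\hi_\theta(a)=\min\bigl(\{t\}\cup\{|u|\mid u\psi\in a\}\bigr),\qquad
\lo_\theta(a)=\max\bigl(\{0\}\cup\{t-|v|\mid v\neg\theta\in a\}\bigr).
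\]
By (W3), $\lo_\theta(a)\le\hi_\theta(a)$. Let $I_\theta(a)$ be the open interval between these numbers if they differ, and their singleton otherwise. So $I_\theta(a)=\{0\}$ if $\psi\in a$, and $I_\theta(a)=\{t\}$ if $\neg\theta\in a$. Put $I(a)=\prod_{\theta\in\Theta}I_\theta(a)$, a subset of $\mR^\Theta$ with the maximum norm.

\begin{lemma}\label{lem:step}
Let $a\,S_{m'}\,b$, $s=|m'|$, and $\theta\in\Theta$. Then $\hi_\theta(a)\le\hi_\theta(b)+s$ and $\lo_\theta(a)\ge\lo_\theta(b)-s$. Every $x\in I_\theta(a)$ has an $m'$-successor in $I_\theta(b)$ with respect to the usual metric of $\mR$.
\end{lemma}

\begin{proof}
Let $\theta=m\psi$ and $t=|m|$; we drop the index $\theta$. Exchanging $\psi$ with $\neg\theta$ and $x$ with $t-x$ exchanges the roles of $\hi$ and $\lo$. If $\hi(b)+s>t$, the first inequality is trivial. Otherwise $\hi(b)=|u|$ for some $u$ with $u\psi\in b$ and $|m'u|\le t$. Then $m'u\psi\in a$, which gives the first inequality. The second is symmetric.

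If $\lo(b)-s<x<\hi(b)+s$, then $(x-s,x+s)$ meets $I(b)$, and we are done. By symmetry, it remains to consider $x\ge\hi(b)+s$. Take $u$ as above. Then $x=\hi(a)=|m'u|$, so $I(a)$ is a singleton, and $\lo(a)=x>0$. Hence $x=t-|v|$ for some $v$ with $v\neg\theta\in a$. Now $|m'u|+|v|=t$. By (W3), the word $m'u$ is not strict, so $m'$ is closed. Also $m'v\neg\theta\in b$, whence $\lo(b)\ge t-|m'v|=\hi(b)$. Thus $I(b)=\{x-s\}$, and $x-s$ is an $m'$-successor of $x$.
\end{proof}

Let $\lambda$ be a labeling of $Z$. A \emph{potential} on $F\subseteq Z$ is a continuous map $f:F\to\mR^\Theta$ with $f(z)\in I(\lambda(z))$ for all $z\in F$. For a potential on $Z$, put $d_f(z,z')=\|f(z)-f(z')\|$. For $m\psi\in\Theta$ we then have
\begin{equation}\label{eq:far}
d_f(z,z')\ge|m|\quad\text{whenever $z\in[\neg m\psi]$ and $z'\in[\psi]$.}
\end{equation}

We use Michael's insertion theorem \cite{Mi} (see also \cite{GS}): if $f^-\le f^+$ are real functions on a metrizable space, $f^-$ is upper and $f^+$ is lower semicontinuous, then there is a continuous $f$ with $f^-\le f\le f^+$ everywhere and $f^-<f<f^+$ wherever $f^-<f^+$.

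\begin{lemma}\label{lem:extend}
The function $\hi_\theta\circ\lambda$ is lower semicontinuous, and $\lo_\theta\circ\lambda$ is upper semicontinuous. Every potential on a closed set $F$, possibly empty, extends to a potential on $Z$.
\end{lemma}

\begin{proof}
A type that contains $u\psi$ contains $\Di u\psi$, and $|\Di u|=|u|$. So for $x<t$ the set $\{\hi_\theta\circ\lambda\le x\}$ is the finite union of the closed sets $[\Di u\psi]$ with $|u|\le x$. The argument for $\lo_\theta$ is symmetric. Now replace both functions on $F$ by the $\theta$-coordinate of the given potential. This preserves their semicontinuity, and the insertion theorem applies.
\end{proof}

\subsection{Open balls}

\begin{theorem}\label{thm:ray}
Every $\MC(A)$-consistent basic formula is satisfiable in $[0,\infty)$ under a compatible metric. If no element of $A$ is a sum of two or more elements of $A$, the same holds for $[0,1]$.
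\end{theorem}

\begin{proof}
Take the labeling $\lambda$ from Corollary~\ref{cor:interval}(1). For $b\in W$ and $n\in\mN$, choose $z_{b,n}\in[2n,2n+1]$ of type $b$. These points form a closed discrete set. By Lemma~\ref{lem:extend}, there is a potential $f$ such that, for each $b$, the values $f(z_{b,n})$ are dense in $I(b)$. Let $\rho$ be a compatible metric with values less than $\min B$, and put $d=\max\{\rho,d_f\}$.

Let $\Di_s\psi\in\Theta$. By \eqref{eq:far}, $\Di_s[\psi]\subseteq[\Di_s\psi]$. Conversely, let $z\in[\Di_s\psi]$. By (W1), there is $b\ni\psi$ with $\lambda(z)\,S_{\Di_s}\,b$. By Lemma~\ref{lem:step}, some point of $I(b)$ is at distance less than $s$ from $f(z)$. So $d(z,z_{b,n})<s$ for some $n$. Thus $d$ is a realization.

Under the additional assumption, we shrink the intervals so that finitely many points $z_{b,n}$ suffice. Fix $\theta\in\Theta$ of radius $t$, and drop the index. If $\lo(a)=\hi(a)$, then this value is $0$ or $t$; otherwise $t$ would be the sum of two positive weights. For $0<\eps\le\gamma/(2M)$, put
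\[
\hi'(a)=\begin{cases}(1-\eps)\hi(a)&\text{if }\hi(a)<t,\\ t&\text{otherwise,}\end{cases}
\qquad
\lo'(a)=\begin{cases}t-(1-\eps)(t-\lo(a))&\text{if }\lo(a)>0,\\ 0&\text{otherwise.}\end{cases}
\]
Take $\eps$ so small that $\lo(a)<\hi(a)$ implies $\lo'(a)<\hi'(a)$, for all $a$ and $\theta$. The new bounds define sets $I'_\theta(a)\subseteq I_\theta(a)$ and their products $I'(a)$. Singletons are unchanged. The new bounds are increasing functions of the old ones and take finitely many values, so Lemma~\ref{lem:extend} holds for them too.

Put $\delta=\eps\gamma$. Let $a\,S_{\Di_s}\,b$ and $x\in I'_\theta(a)$. If $I_\theta(b)$ is a singleton, its element is at distance less than $s$ from $x$ by Lemma~\ref{lem:step}. Otherwise we claim that
\begin{equation}\label{eq:slack}
\lo'(b)-(s-\delta)\le x\le\hi'(b)+(s-\delta).
\end{equation}
Indeed, $\hi(b)$ is then a non-empty sum of radii, so $\hi(b)+s\ne t$. If $\hi(b)+s>t$, then \eqref{eq:gap} gives $\hi'(b)+s\ge t+\gamma/2\ge x+\delta$. If $\hi(b)+s<t$, then Lemma~\ref{lem:step} gives $x\le(1-\eps)(\hi(b)+s)\le\hi'(b)+s-\delta$. The other inequality is symmetric.

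For each $b$, choose a finite subset of $I'(b)$ that comes closer than $\delta$ to every point of $\cl I'(b)$. Prescribe its elements as the values of $f$ at finitely many points $z_{b,n}$. Extend $f$, within the new bounds, to a segment $[0,k]$ that contains all these points, where $k$ is a positive integer. By \eqref{eq:slack}, the argument above shows that $\max\{\rho,d_f\}$ realizes the restriction of $\lambda$ to $[0,k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Part (1) follows from Proposition~\ref{prop:sound}, Theorem~\ref{thm:ray}, and Proposition~\ref{prop:pull}(b). The first statement of (2) follows from Theorem~\ref{thm:arc} and Proposition~\ref{prop:pull}(a). The criterion in (2) follows from the second statement of Theorem~\ref{thm:ray} and from formula \eqref{eq:sum}.
\end{proof}

\subsection{Closed balls}

We now work in the extended language. Here different points may need different witnesses at a prescribed distance. As in the unravelling of a frame, we arrange witnesses in a forest, but we require the parent to depend continuously on the child.

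Let $H$ be the zero space or $\ell^2$, and let $Z=H\times[0,\infty)$. The second coordinate of a point is its \emph{height}. Put $Z_n=H\times[0,n]$.

\begin{lemma}\label{lem:forest}
Let $\lambda$ be a labeling of $Z$. For each $n\ge1$, suppose we are given a distance modality $m_n$, a closed set $F_n\subseteq H\times[2n,2n+1]$, and a continuous map $g_n:F_n\to Z_{2n-1}$, such that
\begin{enumerate}[(i)]
\item $\lambda(g_n(z))\,S_{m_n}\,\lambda(z)$ for all $z\in F_n$;
\item if $m\psi\in\Theta$ and $z\in[m\psi]$, then $z\in g_n[F_n\cap[\psi]]$ for some $n$ with $m_n=m$.
\end{enumerate}
Then $\lambda$ has a realization.
\end{lemma}

\begin{proof}
\textbf{Step (A).} We construct a potential $f$ on $Z$ such that, for $z\in F_n$,
\begin{equation}\label{eq:near}
d_f(z,g_n(z))\le|m_n|,\quad\text{with strict inequality if $m_n$ is open.}
\end{equation}
Start with any potential on $Z_1$. Suppose that $f$ is defined on $Z_{2n-1}$, and let $s=|m_n|$. For each $\theta$, consider the following functions on $F_n$:
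\[
f^-=\max\{\lo_\theta\circ\lambda,\ f_\theta\circ g_n-s\},\qquad
f^+=\min\{\hi_\theta\circ\lambda,\ f_\theta\circ g_n+s\}.
\]
They are upper and lower semicontinuous, respectively. By (i) and Lemma~\ref{lem:step}, the set of $m_n$-successors of $f_\theta(g_n(z))$ in $I_\theta(\lambda(z))$ is non-empty. It lies between the open and the closed interval with endpoints $f^-(z)\le f^+(z)$. So the function given by the insertion theorem takes its value at $z$ in this set. This defines $f$ on $F_n$. Extend it from $Z_{2n-1}\cup F_n$ to $Z_{2n+1}$ by Lemma~\ref{lem:extend}, and continue.

\smallskip\noindent
\textbf{Step (B).} By Dugundji's theorem, there is a continuous $g:Z\to Z$ that extends all the $g_n$ and maps $Z_1$ to the origin. By truncating its second coordinate, we may assume that $g$ sends points of height $x$ to points of height at most $\max\{x-1,0\}$. This does not change $g$ on the $F_n$. The iterate $g^k$ is then constant on $Z_k$ for $k\ge1$.

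Put $\rho_0(z,z')=\|z-z'\|+2d_f(z,z')$ and
\[
\rho(z,z')=\sum_{k\ge0}\rho_0(g^k(z),g^k(z')).
\]
The sum is locally finite. Hence $\rho$ is a compatible metric, $\rho\ge2d_f$, and $g$ is $1$-Lipschitz for $\rho$.

\smallskip\noindent
\textbf{Step (C).} For $z\in F_n$, add the \emph{descending} jump $(z,|m_n|,g(z))$ and its \emph{ascending} reverse. We say that both have the modality $m_n$. Let $d_1$ be the jump metric obtained from $\rho$. By \eqref{eq:near}, every path $\pi$ from $z$ to $z'$ satisfies
\begin{equation}\label{eq:half}
d_f(z,z')\le j(\pi)+w(\pi)/2.
\end{equation}
So $d_f\le d_1$, and $d=(d_1+d_f)/2$ is a compatible metric. We show that it is a realization.

Let $\theta=m\psi\in\Theta$ and $t=|m|$. The inclusion $[\theta]\subseteq m[\psi]$ follows from (ii) and \eqref{eq:near}. Now let $z\in[\neg\theta]$ and $z'\in[\psi]$. By \eqref{eq:far}, $d_1(z,z')\ge d_f(z,z')\ge t$. This suffices if $m$ is open. For closed $m$, it remains to exclude $d_1(z,z')=t$.

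Suppose that there are paths from $z$ to $z'$ whose costs tend to $t$. If an ascending jump is immediately followed by a descending one, delete both. This does not increase the cost, because $g$ is $1$-Lipschitz. Passing to a subsequence, we may therefore assume that every path consists of $k$ descending jumps followed by $l$ ascending jumps, with the same $k$, $l$, and the same sequence of modalities. By \eqref{eq:half}, $w(\pi)$ tends to $0$, and so $j(\pi)=t$.

For $i\le k$, the starting point of the $i$-th jump is within $w(\pi)$ of $g^{i-1}(z)$. The union of those $F_n$ that have a given modality is closed. Hence there is a descending jump of the same modality from $g^{i-1}(z)$. The same argument applies to $z'$ and the reversed paths. Finally, $\rho(g^k(z),g^l(z'))\le w(\pi)$, so $g^k(z)=g^l(z')$. We obtain a path from $z$ to $z'$ with $w=0$ and $j=t$. In view of (i), this contradicts Lemma~\ref{lem:chain}(2).
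\end{proof}

\begin{theorem}\label{thm:closed}
Every $\MC^+(A)$-consistent formula is satisfiable in $\ell^2\times[0,\infty)$ under a compatible metric. Every $\MCB^+(A)$-consistent formula is satisfiable in $[0,\infty)$ under a compatible metric.
\end{theorem}

\begin{proof}
In both cases we verify the assumptions of Lemma~\ref{lem:forest}.

For the first statement, take the labeling of the ray from Corollary~\ref{cor:interval}(1), and give each point of $\ell^2\times[0,\infty)$ the type of its height. List the triples $(a,m,b)$ with $a\,S_m\,b$ as $(a_n,m_n,b_n)$, each infinitely often. Fix a closed copy $N$ of $\mN^{\mN}$ in $\ell^2$. Choose $x_n\in[2n,2n+1]$ of type $b_n$, and put $F_n=N\times\{x_n\}$. The points of type $a_n$ in $Z_{2n-1}$ form a non-empty analytic set, so there is a continuous map $g_n$ from $F_n$ onto this set. Condition (i) is clear, and (ii) follows from (W1).

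For the second statement, Lemma~\ref{lem:blocks} and Corollary~\ref{cor:interval}(2) give a $\sigma$-witnessed labeling $\lambda_0$ of $[0,1]$. Write each of its relations $R_m$ as a countable union of compact pieces. Choose a sequence $(m_n,K_n)$ in which every pair consisting of a modality $m$ and a piece of $R_m$ occurs infinitely often. Take Cantor sets $C_n\subseteq[2n,2n+1]$ and continuous surjections
\[
(g_n,h_n):C_n\to[0,2n-1]\times[0,1].
\]
By Dugundji's theorem and Lemma~\ref{lem:perturb}, there is a continuous $h:[0,\infty)\to[0,1]$ that extends all the $h_n$ and respects the sets $[\chi]$, $\chi\in\Delta$. Then $\lambda=\lambda_0\circ h$ is a labeling. Put
\[
F_n=\{z\in C_n\mid(h(g_n(z)),h(z))\in K_n\}.
\]
These sets are closed, and (i) holds. For (ii), let $z\in[m\psi]$, and take an $R_m$-successor $y$ of $h(z)$ with $\psi\in\lambda_0(y)$. Choose $n$ such that $m_n=m$, $(h(z),y)\in K_n$, and $z\le2n-1$. Any point of $C_n$ that is mapped to $(z,y)$ belongs to $F_n\cap[\psi]$.
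\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Soundness in (1) and (2) is Proposition~\ref{prop:sound}. By Hurewicz's theorem \cite[Theorem 7.10]{Ke}, a Polish space that is not $\sigma$-compact contains a closed copy of $\mN^{\mN}$. Passing to a closed subset of this copy, we can make it nowhere dense. So completeness in (1) and (2) follows from Theorem~\ref{thm:closed} and parts (c) and (b) of Proposition~\ref{prop:pull}. Part (3) follows from Theorem~\ref{thm:arc} and Proposition~\ref{prop:pull}(a).

Continua are $\sigma$-compact and Polish, so the three logics form a chain. The first inclusion is strict by Proposition~\ref{prop:sepbaire}, and the second by formula \eqref{eq:closed}.
\end{proof}

\section{The logic of a single metric}\label{sec:single}

So far, the metric has depended on the formula. Let $\Log(X,d)$ and $\Log^+(X,d)$ denote the logics of one metric space.

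\begin{theorem}\label{thm:single}
Let $A$ be countable with $\inf A>0$, and let $X$ be a connected metrizable space with more than one point. Then $\Log X=\Log(X,d)$ for some compatible metric $d$ iff $X$ is not compact. If $X$ is Polish, the same holds for $\Log^+$.
\end{theorem}

\begin{proof}
Let $(X,d)$ be compact and $r\in A$. For large $n$, the formula $\bigwedge_{i\le n}\exists p_i\to\bigvee_{i\ne k}\exists(p_i\wedge\Di_rp_k)$ is valid in $(X,d)$. Since $X$ is infinite, it fails under a suitable multiple of $d$.

Let $X$ be non-compact. By the preceding results, its logic is that of $Z=H\times[0,\infty)$ for the appropriate $H$. List the formulas of the language in question that are satisfiable in $Z$ under compatible metrics as $\vf_1,\vf_2,\dots$. For each $\vf_k$, fix such a metric $d_k$ and a valuation. By Proposition~\ref{prop:pull}, it suffices to find one compatible metric on $Z$ under which every $\vf_k$ is satisfiable.

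Put $c=\frac12\inf A$. Choose $\eps_k>0$ such that $\{z\in Z\mid\|z\|\le\eps_k\}$ has $d_k$-diameter at most $2^{-k}$. Fix a countable dense subset of $Z$ that contains $0$. Let $Q$ be the set of sequences $q=(q_i)_{i\ge1}$ in this subset with $q_i=0$ for almost all $i$. List the pairs $(k,q)$ with $k\ge1$ and $q\in Q$ as $(k_n,q^n)$, $n\ge1$, each infinitely often. Let $E_n$ be the product of $H$ and a Cantor set in $[2n,2n+1]$.

Define a continuous map $h_k^0:Z\to Z$ as follows. If $k=k_n$, it maps $E_n$ onto $Z_n$. If $k\ne k_n$, it has the constant value $q_k^n$ on $E_n$. Extend each of these maps from $E_n$ to $Z$, extending constants as constants. Multiply it by a cut-off function of the height that equals $1$ on $[2n,2n+1]$ and vanishes outside $(2n-\frac13,2n+\frac43)$, and sum over $n$. On each $Z_n$, almost all the maps $h_k^0$ vanish.

By Lemma~\ref{lem:perturb}, there is a continuous $h_k$, within $\eps_k$ of $h_k^0$, that agrees with $h_k^0$ on $\bigcup_nE_n$ and respects the truth sets of the subformulas of $\vf_k$. Take a compatible metric $\rho\le c$, and put
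\[
d(x,x')=\max\Bigl\{\rho(x,x'),\ \sup_k d_k(h_k(x),h_k(x'))\Bigr\}.
\]
On each $Z_n$, the $k$-th term of the supremum is at most $2^{-k}$ for almost all $k$. So the supremum is finite and continuous, and $d$ is compatible.

Fix $k$ and $x,z\in Z$. Choose $q\in Q$ with $d_i(h_i(x),q_i)\le c$ for all $i$. There is a point $x'$, in some $E_n$, such that $h_k(x')=z$ and $h_i(x')=q_i$ for $i\ne k$. Then
\[
d(x,x')\le\max\{c,d_k(h_k(x),z)\}.
\]
Also, $h_k:(Z,d)\to(Z,d_k)$ is $1$-Lipschitz. Hence $h_k$ is onto, and taking preimages under $h_k$ commutes with all distance modalities. Pulling back the valuation along $h_k$ satisfies $\vf_k$ in $(Z,d)$.
\end{proof}

\begin{remark}
The assumption $\inf A>0$ cannot be dropped. Let $A=\mQ_{>0}$, and let $\kappa_r$ be the formula $\Box_{2r}(\Di p\to\Di_rq)\wedge\Di\Di_rp\to\Di_{2r}q$. It holds at every point whose closed ball of radius $2r$ is compact. So each compatible metric on $\mR$ validates $\exists\Box_{3r}\kappa_r$ for small $r$. But this formula fails in the hedgehog used for \eqref{eq:sum} with $t=r+r$, and so it is not in $\Log\mR$.
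\end{remark}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:basic} assumes neither separability nor completeness. Theorem~\ref{thm:ext} needs both.

\begin{proposition}
\begin{enumerate}[(1)]
\item The extended logic of the connected subspace $(\mR\times(0,\infty))\cup(\mQ\times\{0\})$ of the plane differs from all three logics of Theorem~\ref{thm:ext}.
\item Let $X$ be a hedgehog with $\aleph_1$ spines. Under the continuum hypothesis, $\Log^+X=\MC^+(A)$. Under Martin's axiom for $\aleph_1$, $\Log^+X=\MCB^+(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition~\ref{prop:sepbaire} with $P=\mQ\times\{0\}$, the logic does not contain $\xi$, so it does not include $\MCB^+(A)$. The space is $\sigma$-compact, and every non-empty open subset of it includes a disk. So the argument of Proposition~\ref{prop:sound} shows that the logic contains $\xi^\circ$, which is not in $\MC^+(A)$.

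(2) Under the continuum hypothesis, the tips of the spines form a closed discrete set that maps onto $\mN^{\mN}$. Apply Proposition~\ref{prop:pull}(c) and Theorem~\ref{thm:closed}.

Under Martin's axiom for $\aleph_1$, no non-empty Polish space is a union of $\aleph_1$ nowhere dense sets \cite{MS}. As in Proposition~\ref{prop:sound}, each $F_\sigma$-formula defines in $X$ a union of $\aleph_1$ compact sets, whatever the compatible metric. For non-empty $P\subseteq X$, the set $\cl P$ has a non-empty relatively open Polish subspace: either it is the centre alone, or it meets a spine outside the centre. Hence (Baire) is valid. The inclusion $\Log^+X\subseteq\MCB^+(A)$ follows from Proposition~\ref{prop:pull}(b) and Theorem~\ref{thm:closed}.
\end{proof}

Two matters are not settled here. For compact spaces we have shown that there is only one logic in each language, but we have given axioms for it only in the basic language and when no radius is a sum of two or more radii. We also do not know how many extended logics arise from connected separable spaces that are not completely metrizable.

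\end{document}
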